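\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{On the signature of homoclinic intersections near elliptic-hyperbolic equilibria: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a homoclinic loop to an elliptic-hyperbolic equilibrium of a Hamiltonian flow, the center-stable and center-unstable manifolds meet along the zero set of a scalar function. Giles, Lamb and Turaev showed that the Hessian of this function is never definite, and that every indefinite signature occurs close to an integrable system. We give an elementary proof. The first assertion follows from a dimension count, and the second from an exact identity for the Cayley transform. The same arguments determine all the degenerate signatures.
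\end{abstract}

\section{Introduction}

\subsection{Outline}

This article concerns orbits which follow a homoclinic loop of a Hamiltonian system and approach the center manifold of the equilibrium in both directions of time. To leading order they are described by the quadratic form with matrix
\[ G=\sigma^TA\sigma-A, \]
where $A$ is the Hessian of the Hamiltonian on the center subspace and $\sigma$ is the scattering matrix of the loop. The question is which signatures $G$ can have.

The scattering matrix goes back to work of Lerman \cite{Lerman} and of Koltsova and Lerman \cite{KL} on equilibria with one elliptic degree of freedom. Near-integrable systems with several elliptic degrees of freedom were studied in \cite{KLDG,DGKP}, and Yagasaki \cite{Yagasaki} obtained the quadratic form for loops lying in an invariant plane. Giles, Lamb and Turaev \cite{GLT} derived it in general and classified its nondegenerate signatures. We know of no proof of this classification other than theirs.

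In \cite{GLT}, the form comes from a Lyapunov--Schmidt reduction in weighted function spaces. Definiteness is excluded using the minimax principle and linear nonsqueezing. The indefinite signatures are obtained from a first order expansion, an induction on the dimension, and Mirsky's theorem \cite{Mirsky}, whose majorisation inequalities are checked case by case. We replace these steps by three observations.
\begin{enumerate}[(a)]
\item The gap between the center-stable and center-unstable manifolds is measured by the energy, so conservation of energy gives the formula for $G$.
\item Replacing $A$ by $A+i\lambda J$, where $J$ is the symplectic unit matrix, does not change $G$. For a suitable real $\lambda$ this Hermitian matrix is singular, and a dimension count then excludes definiteness.
\item An indefinite form has a basis of null vectors, so it is represented by a matrix $M$ with zero diagonal. For each such $M$, a Cayley transform gives a $\sigma$ for which $G$ is exactly congruent to $M$.
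\end{enumerate}

From \cite{GLT} we keep the integrable model, the plan of prescribing $\sigma$ by a localised perturbation, and the commutator equation of section \ref{sec:all}, whose solvability is established there by another argument. The other ingredients are classical. Measuring a splitting by the energy belongs to Melnikov's method. The count in (b) comes from the inertia theory of Stein's equation (see \cite{Cain}), and the Cayley transform is the usual link between that equation and Lyapunov's \cite{Taussky}. The matrices $A+i\lambda J$ are familiar from Krein's stability theory and from the uncertainty relation for covariance matrices \cite{SMD}. Prescribing the linearised flow along an arc is a case of Franks' lemma (see \cite{ALD}). What is new here is their combination. Beyond the standard facts recalled in section \ref{sec:setting}, we prove everything that we use.

The paper is arranged as follows. Section \ref{sec:scattering} constructs the scattering matrix and the reduced function, and section \ref{sec:indef} shows that its Hessian is not definite. Section \ref{sec:near} builds near-integrable systems with a given scattering matrix, and section \ref{sec:all} chooses that matrix, which completes the proof. Section \ref{sec:further} contains three supplements.

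\subsection{Problem setting}\label{sec:setting}

In each even dimension let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ and $\Omega(u,v)=\langle u,Jv\rangle$. We write $V^\Omega$ for the $\Omega$-orthogonal complement of a subspace $V$. Consider
\[ \dot u=J\nabla H(u),\qquad H\in C^3(\R^{2n}),\qquad \nabla H(0)=0, \]
and fix $1\le l<n$. The three hypotheses below are those of \cite{GLT}.

\begin{ass}\label{a1}
The matrix $JD^2H(0)$ has $2l$ distinct simple eigenvalues $\pm i\omega_1,\dots,\pm i\omega_l$ on the imaginary axis, and no others on that axis.
\end{ass}

Let $E^c,E^s,E^u$ be its center, stable and unstable subspaces. As usual, we choose a symplectic basis of $E^c$, and the signs of the $\omega_j$, so that
\[ A:=D^2H(0)|_{E^c}=\diag(\omega_1,\dots,\omega_l,\omega_1,\dots,\omega_l). \]
The matrix $L=JA=AJ$ is skew-symmetric, and $e^{tL}$ is orthogonal and commutes with $A$ and $J$. The vectors $v_{\pm j}=(e_j\pm ie_{l+j})/\sqrt2$ form an orthonormal basis of $\C^{2l}$, and
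\begin{equation}\label{basis}
Av_{\pm j}=\omega_jv_{\pm j},\qquad Jv_{\pm j}=\pm iv_{\pm j}.
\end{equation}

The stable and unstable manifolds $W^s,W^u$ of the origin have dimension $n-l$. By the center manifold theorem \cite[Chapter 5]{SSTC}, near the origin they lie in locally invariant $C^2$ manifolds $W^{cs},W^{cu}$ of dimension $n+l$, tangent to $E^c\oplus E^s$ and $E^c\oplus E^u$ respectively.

\begin{ass}\label{a2}
A nonconstant solution $\gamma(t)$ lies in $W^s\cap W^u$.
\end{ass}

We continue the four manifolds along $\gamma$ by the flow, up to the point $p=\gamma(0)$.

\begin{ass}\label{a3}
$T_pW^{cu}\cap T_pW^s=T_pW^{cs}\cap T_pW^u=\R\dot\gamma(0)$.
\end{ass}

Fix a hyperplane $\Sigma$ through $p$ transverse to $\dot\gamma(0)$. We study $W^{cs}\cap W^{cu}\cap\Sigma$ near $p$. As in \cite{GLT}, the orbit of a point of this set is homoclinic to the center manifold provided that it stays near the origin for all large $|t|$.

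\subsection{Statement of results}

The first theorem introduces the function whose Hessian is to be classified. It is a geometric version of \cite[Theorem 1]{GLT}.

\begin{thm}\label{reduction}
Under assumptions \ref{a1}--\ref{a3}, the set $W^{cs}\cap W^{cu}\cap\Sigma$ coincides near $p$ with the zero set of a $C^2$ function $\g$ on a $2l$-dimensional disc. In suitable coordinates centered at $p$, we have $\nabla\g(0)=0$ and
\[ D^2\g(0)=G:=\sigma^TA\sigma-A, \]
where $\sigma$ is the symplectic scattering matrix defined in \eqref{sigma}.
\end{thm}

A real symmetric matrix has \emph{signature} $(r,s)$ if it has $r$ positive and $s$ negative eigenvalues. The main theorem is the following.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item Under assumptions \ref{a1}--\ref{a3}, the Hessian $G$ is not definite, of either sign.
\item Let $n>l\ge1$ and frequencies $\omega_j$ as in assumption \ref{a1} be given, and let $r,s\ge1$ with $r+s\le2l$. There is a smooth family of Hamiltonians $H_\eps$ with these frequencies, satisfying assumptions \ref{a1}--\ref{a3}, such that $H_0$ is completely integrable and $G$ has signature $(r,s)$ for all small $\eps>0$. The difference $H_\eps-H_0$ has compact support and is $O(\eps)$ in every $C^k$ norm.
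\end{enumerate}
\end{thm}

For $r+s=2l$ this is \cite[Theorem 2]{GLT}. The degenerate cases $r+s<2l$ need no extra work. We also show in section \ref{sec:further} that the only other possible signature is $(0,0)$.

\section{The scattering matrix and the reduced function}\label{sec:scattering}

Let $\Phi(t)$ be the fundamental matrix of the variational equation along $\gamma$, with $\Phi(0)=I$. Write
\[ W^+=W^{cs},\quad W^-=W^{cu},\quad T^\pm=T_pW^\pm,\quad N^+=T_pW^s,\quad N^-=T_pW^u. \]

\begin{lemma}\label{asymptotic}
Under assumptions \ref{a1} and \ref{a2}, the following hold.
\begin{enumerate}[(i)]
\item For each $v\in T^\pm$ there is a unique $\pi_\pm v\in E^c$ with
\[ \Phi(t)v=e^{tL}\pi_\pm v+o(1)\qquad(t\to\pm\infty). \]
The linear map $\pi_\pm$ preserves $\Omega$.
\item $T^\pm=(N^\pm)^\Omega$, and this is the space of all $v$ for which $\Phi(t)v$ stays bounded as $t\to\pm\infty$. Moreover $\ker\pi_\pm=N^\pm$.
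\item The function $H|_{W^\pm}$ has a critical point at $p$, with Hessian $v\mapsto\langle A\pi_\pm v,\pi_\pm v\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the upper sign; the other follows by reversing time. Near the origin, use the projection onto $E^c\oplus E^s$ along $E^u$ as a chart on $W^+$.

(i) For large $t$, the coordinate vector $\xi(t)$ of $\Phi(t)v$ satisfies $\dot\xi=(\Lambda+R(t))\xi$. Here $\Lambda=JD^2H(0)|_{E^c\oplus E^s}$, and $R(t)=O(|\gamma(t)|)$ decays exponentially. Since $e^{t\Lambda}$ is bounded for $t\ge0$, Gronwall's inequality shows that $\xi$ is bounded. Hence $R\xi$ is integrable. By variation of constants, the stable component of $\xi$ tends to zero and $e^{-tL}$ times its center component converges. This gives the expansion, because $T_{\gamma(t)}W^+\to E^c\oplus E^s$. Both $\Phi(t)$ and $e^{tL}$ preserve $\Omega$, so $\pi_+$ does too.

(ii) Solutions starting in $N^+$ tend to zero, so they are $\Omega$-orthogonal to all solutions bounded for $t\ge0$. Thus
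\[ T^+\subset\{v:\Phi(t)v\text{ is bounded for }t\ge0\}\subset(N^+)^\Omega, \]
and the outer spaces both have dimension $n+l$. By (i), $N^+\subset\ker\pi_+\subset(T^+)^\Omega=N^+$.

(iii) The function $f=H|_{W^+}$ is invariant under the flow. For $v\in T^+$ we have $dH(p)v=dH(\gamma(t))\Phi(t)v\to0$, so $p$ and all the points $\gamma(t)$ are critical for $f$. The Hessian at a critical point does not depend on coordinates. Invariance of $f$ and continuity of its second derivatives in the chart therefore give
\[ D^2f(p)[v,v]=D^2f(\gamma(t))[\xi(t),\xi(t)]
=\langle Ae^{tL}\pi_+v,e^{tL}\pi_+v\rangle+o(1). \]
The last inner product equals $\langle A\pi_+v,\pi_+v\rangle$.
\end{proof}

Assumption \ref{a3} gives $N^+\cap N^-=\R\dot\gamma(0)$. Taking $\Omega$-orthogonal complements,
\begin{equation}\label{sum}
T^++T^-=\ker dH(p).
\end{equation}
Hence $T^+\cap T^-$ has dimension $2l+1$, and $Y=T^+\cap T^-\cap T_p\Sigma$ has dimension $2l$. By assumption \ref{a3} again, $Y\cap N^\pm=0$, so both maps $\pi_\pm:Y\to E^c$ are isomorphisms. The \emph{scattering matrix} is the symplectic map
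\begin{equation}\label{sigma}
\sigma=\pi_+\circ(\pi_-|_Y)^{-1}:E^c\to E^c.
\end{equation}
In other words, a bounded solution asymptotic to $e^{tL}c$ at $-\infty$ is asymptotic to $e^{tL}\sigma c$ at $+\infty$. This is the definition used in \cite{GLT}.

\begin{proof}[Proof of theorem \ref{reduction}]
We work near $p$. By \eqref{sum}, the vector $\nu=\nabla H(p)$ spans a complement to $T^++T^-$. The points $b+\mu\nu$, with $b\in W^+$ and $\mu$ small, therefore form a $C^2$ manifold $\widehat W$ of dimension $n+l+1$. Define $\rho:\widehat W\to W^+$ by $\rho(b+\mu\nu)=b$. Since $\dot\gamma(0)\in T^+$, the manifold $\widehat W$ is transverse to $W^-\cap\Sigma$. Their intersection is a $2l$-dimensional disc $\Delta$ with $T_p\Delta=Y$. Put
\[ \g(a)=H(\rho(a))-H(a),\qquad a\in\Delta. \]
As $H$ is strictly increasing in the direction $\nu$, we have $\g(a)=0$ if and only if $a=\rho(a)$, that is, $a\in W^+$.

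The derivative of $\rho$ at $p$ is the identity on $Y$. By lemma \ref{asymptotic}(iii), $p$ is a critical point of $\g$ with Hessian
\[ v\mapsto\langle A\pi_+v,\pi_+v\rangle-\langle A\pi_-v,\pi_-v\rangle. \]
In a chart on $\Delta$ with derivative $\pi_-|_Y$ at $p$, its matrix is $G$.
\end{proof}

\begin{rem}
The Lyapunov--Schmidt function of \cite{GLT} has the same Hessian. There it appears as $\int_\R D^3H(\gamma)[\dot\gamma,k,k]\,dt$, for bounded solutions $k$ of the variational equation. The integrand is the time derivative of $D^2H(\gamma)[k,k]$, so the integral is $\langle Gc,c\rangle$ with $c=\pi_-k(0)$. Theorem \ref{main} thus applies to either function.
\end{rem}

\section{The Hessian is never definite}\label{sec:indef}

\begin{proof}[Proof of theorem \ref{main}(i)]
Fix any $j$. The matrix $K=A+i\omega_jJ$ is Hermitian, and $Kv_j=0$ by \eqref{basis}. Since $\sigma$ is real and $\sigma^TJ\sigma=J$,
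\[ G=\sigma^*K\sigma-K. \]
Let $V_+$ and $V_-$ be spanned by the eigenvectors of $K$ with eigenvalues $\ge0$ and $\le0$ respectively. Then
\[ \dim V_++\dim V_-=2l+\dim\ker K>2l, \]
so there is a nonzero $v\in V_+\cap\sigma^{-1}V_-$. It satisfies
\begin{equation}\label{count}
v^*Gv=(\sigma v)^*K(\sigma v)-v^*Kv\le0.
\end{equation}
A real positive definite matrix is also positive definite on $\C^{2l}$, so $G$ is not positive definite. Exchanging $V_+$ and $V_-$ shows that it is not negative definite.
\end{proof}

\section{Near-integrable systems with a prescribed scattering matrix}\label{sec:near}

Use canonical coordinates $z\in\R^{2l}$ and $(x_k,y_k)$, $1\le k\le n-l$, and set
\[ H_0=\tfrac12\langle Az,z\rangle+\tfrac12(y_1^2-x_1^2)+\tfrac13x_1^3+\sum_{k\ge2}x_ky_k. \]
This is a sum of $n$ uncoupled Hamiltonians with one degree of freedom, so it is completely integrable. It has a loop $\gamma$ in the $(x_1,y_1)$-plane, given by
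\[ x_1(t)=\tfrac32\sech^2(t/2),\qquad y_1(t)=-x_1(t)\tanh(t/2). \]
We use perturbations quadratic in $z$, which cannot move this loop.

\begin{lemma}\label{model}
Let $F(x_1,y_1)$ be a smooth function with values in the symmetric $2l\times2l$ matrices, with $F(0)=0$. Then $H_0+\frac12\langle Fz,z\rangle$ satisfies assumptions \ref{a1}--\ref{a3}, with the same $A$ and $\gamma$. Modulo $\dot\gamma$, the bounded solutions of its variational equation are the solutions of
\begin{equation}\label{normal}
\dot z=\bigl(L+JF(\gamma(t))\bigr)z.
\end{equation}
\end{lemma}

\begin{proof}
The added term is of third order at the origin, and its gradient vanishes on $z=0$. This gives assumptions \ref{a1} and \ref{a2}. The variational equation splits into \eqref{normal} and the unperturbed equation in $(x,y)$. A bounded solution of the latter has zero components for $k\ge2$. It is also $\Omega$-orthogonal to the decaying solution $\dot\gamma$ in the $(x_1,y_1)$-plane, so it is a multiple of $\dot\gamma$.

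Since $L$ is skew-symmetric, a nonzero solution of \eqref{normal} satisfies $|\frac{d}{dt}\log|z||\le\|F(\gamma(t))\|$. The right side is integrable, so $|z|$ is bounded above and away from zero. Thus a bounded solution of the full variational equation which decays at either end is a multiple of $\dot\gamma$. By lemma \ref{asymptotic}(ii), this is assumption \ref{a3}.
\end{proof}

\begin{prop}\label{realise}
Let $\sigma_\eps$ be a smooth curve of symplectic $2l\times2l$ matrices with $\sigma_0=I$. There is a smooth family $H_\eps$ satisfying assumptions \ref{a1}--\ref{a3}, with the same $A$ as $H_0$ and with scattering matrix $\sigma_\eps$. The difference $H_\eps-H_0$ has compact support and is $O(\eps)$ in every $C^k$ norm.
\end{prop}

\begin{proof}
Take a smooth $\theta:\R\to[0,1]$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$, and put $S(t)=\sigma_{\eps\theta(t)}$. Then $Z(t)=e^{tL}S(t)$ solves $\dot Z=(L+JC_\eps(t))Z$, where
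\[ C_\eps(t)=-e^{tL}J\dot SS^{-1}e^{-tL}. \]
Differentiating $S^TJS=J$ shows that $J\dot SS^{-1}$ is symmetric, hence so is $C_\eps$. It vanishes outside $[0,1]$ and is $O(\eps)$ with all its derivatives.

The loop lies in the wedge $|y_1|<x_1$, and the function $\tau=\log\frac{x_1-y_1}{x_1+y_1}$ satisfies $\tau(\gamma(t))=t$. Choose a smooth $\chi(x_1,y_1)$ with compact support in the wedge and equal to $1$ on $\gamma([0,1])$. Apply lemma \ref{model} with
\[ F=F_\eps:=\chi\cdot(C_\eps\circ\tau). \]
As $F_\eps(\gamma(t))=C_\eps(t)$, the solutions of \eqref{normal} are $Z(t)c$. They equal $e^{tL}c$ for $t\le0$ and $e^{tL}\sigma_\eps c$ for $t\ge1$, so the scattering matrix is $\sigma_\eps$. Finally, multiply the perturbation by a cut-off function of $z$ equal to $1$ near $z=0$. This makes its support compact and changes nothing near the loop or the origin.
\end{proof}

\section{Every indefinite signature occurs}\label{sec:all}

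\begin{proof}[Proof of theorem \ref{main}(ii)]
By proposition \ref{realise}, it suffices to find a smooth symplectic curve $\sigma_\eps$ with $\sigma_0=I$ such that $\sigma_\eps^TA\sigma_\eps-A$ has signature $(r,s)$ for small $\eps>0$.

\medskip\noindent\emph{Step 1: there is a real symmetric $M$ with signature $(r,s)$ and zero diagonal.}
Consider the form $\diag(I_r,-I_s,0)$ on $\R^{2l}$. Its null vectors include $e_a\pm e_b$ for $a\le r<b\le r+s$, and $e_c$ for $c>r+s$. These span $\R^{2l}$ because $r,s\ge1$. Choose a basis among them, and let $M$ be the matrix of the form in that basis.

\medskip\noindent\emph{Step 2: there is a real symmetric $B$ with $LB-BL=M$.}
In the orthonormal basis \eqref{basis}, $L$ is diagonal with distinct entries $\lambda_{\pm j}=\pm i\omega_j$. The equation becomes
\[ (\lambda_a-\lambda_b)\,v_a^*Bv_b=v_a^*Mv_b. \]
For $a=b=\pm j$ the right side is $\frac12(M_{jj}+M_{l+j,l+j})=0$, so a complex solution $B$ exists. Since $L$ is real and skew-symmetric and $M$ is real and symmetric, $\overline B$ and $B^T$ are solutions too. Replace $B$ by $\frac12\operatorname{Re}(B+B^T)$.

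\medskip\noindent\emph{Step 3: the Cayley transform.}
For small $\eps$ put
\[ X=\eps JB,\qquad \sigma_\eps=(I+X)(I-X)^{-1}. \]
For every matrix $Q$,
\begin{align*}
(I-X)^T(\sigma_\eps^TQ\sigma_\eps-Q)(I-X)
&=(I+X)^TQ(I+X)-(I-X)^TQ(I-X)\\
&=2\eps\,(QJB-BJQ).
\end{align*}
For $Q=J$ the right side vanishes, so $\sigma_\eps$ is symplectic. For $Q=A$ it equals $2\eps(LB-BL)=2\eps M$. Hence $\sigma_\eps^TA\sigma_\eps-A$ is congruent to $2\eps M$, and has signature $(r,s)$ for $\eps>0$.
\end{proof}

\section{Further cases}\label{sec:further}

The proof of theorem \ref{main} is complete. We first record the case of equality in \eqref{count}, which finishes the list of signatures. Note that $G=0$ does occur, for $H_0$.

\begin{prop}
Under assumptions \ref{a1}--\ref{a3}, if $G$ is semidefinite then $G=0$.
\end{prop}

\begin{proof}
Suppose $G\ge0$; the other sign is symmetric. Then \eqref{count} forces $v^*Gv=v^*Kv=0$. Hence $Gv=0$, and also $Kv=0$ because $v\in V_+$. Since $Kv_{\pm k}=(\omega_k\mp\omega_j)v_{\pm k}$, the kernel of $K$ is $\C v_j$. So $Gv_j=0$ for every $j$. The real and imaginary parts of the $v_j$ span $\R^{2l}$, and therefore $G=0$.
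\end{proof}

Section 4 of \cite{GLT} also discusses analytic perturbations and other unperturbed systems. The next two statements address these points in turn.

\begin{prop}
Every signature $(r,s)$ with $r,s\ge1$ and $r+s=2l$ occurs for polynomial Hamiltonians which satisfy assumptions \ref{a1}--\ref{a3} and are arbitrarily $C^k$-close to $H_0$ on any given compact set.
\end{prop}

\begin{proof}
Fix a small $\eps>0$ in the construction above. The function $F_\eps/x_1$ is smooth, so it is a limit of symmetric matrix polynomials $P_m(x_1,y_1)$, in $C^k$ on compact sets. Apply lemma \ref{model} with $F=x_1P_m$. Since $x_1(t)$ is integrable, $(x_1P_m)\circ\gamma\to C_\eps$ in $L^1(\R)$. By \eqref{normal}, the scattering matrix is the propagator from $-\infty$ to $+\infty$ of
\[ \dot\zeta=e^{-tL}JF(\gamma(t))e^{tL}\zeta. \]
By Gronwall's inequality it depends continuously on $F\circ\gamma\in L^1$. A nondegenerate signature therefore persists for large $m$.
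\end{proof}

\begin{prop}
Let $H$ be any $C^\infty$ Hamiltonian which satisfies assumptions \ref{a1}--\ref{a3} and has $\sigma^TA\sigma=A$. Then every signature $(r,s)$ with $r,s\ge1$ and $r+s\le2l$ occurs for arbitrarily $C^k$-small perturbations of $H$ which satisfy the same assumptions.
\end{prop}

\begin{proof}
Take $\sigma_\eps$ from section \ref{sec:all} and $S(t)$ as in proposition \ref{realise}. Identify $Y$ with $E^c$ by $\pi_-$. By section \ref{sec:scattering},
\[ \R^{2n}=Y\oplus Y^\Omega,\qquad T^\pm=Y\oplus N^\pm,\qquad N^\pm\subset Y^\Omega. \]
The symplectic path $\Psi(t)=\Phi(t)(S(t)\oplus I)$ solves $\dot\Psi=J(D^2H(\gamma)+C)\Psi$, where $C(t)$ is symmetric, supported in $[0,1]$, and $O(\eps)$ with all its derivatives. Since $\Psi(t)\dot\gamma(0)=\dot\gamma(t)$, we have $C\dot\gamma=0$.

Take a tube around $\gamma((-1,2))$ which misses the origin and the rest of the loop. On it choose a smooth function $\tau$ with $\tau(\gamma(t))=t$, and a compactly supported smooth $\chi$ equal to $1$ on $\gamma([0,1])$. Add to $H$ the term
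\[ \tfrac12\chi(u)\bigl\langle C(\tau)(u-\gamma(\tau)),\,u-\gamma(\tau)\bigr\rangle,\qquad \tau=\tau(u). \]
At $\gamma(t)$ its gradient is zero, and its Hessian is $C(t)$ because $C\dot\gamma=0$. So the loop persists, with fundamental matrix $\Psi$. By lemma \ref{asymptotic}(ii) the spaces $T^\pm$ and $N^\pm$ are unchanged, so assumption \ref{a3} holds. The new scattering matrix is $\sigma\sigma_\eps$, and the new Hessian is $\sigma_\eps^TA\sigma_\eps-A$, which has signature $(r,s)$.
\end{proof}

\end{document}
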